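\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\sub}{\subseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Der}{\operatorname{Der}}
\def\epsilon{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{rem}[theo]{Remark}
\newtheorem{problem}[theo]{Problem}

\numberwithin{equation}{section}

\title[Free spaces over proper metric spaces and their biduals]{Lipschitz-free spaces over proper metric spaces and complementation in the bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{46B20, 46B10, 46E15, 30L99}

\keywords{Lipschitz-free space, complementation in the bidual, convex block subsequence, derivation, doubling metric space, projection constant}

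\begin{document}

\begin{abstract}
A metric space is called proper if its closed balls are compact.
We determine when the Lipschitz-free space $\F(M)$ over a proper metric space~$M$ is complemented in its bidual:
a projection of norm at most~$C$ exists if and only if, over every Borel probability on~$M$, the weak$^*$-continuous
derivations form a $C$-complemented submodule of the module of all derivations. We deduce that $\F(M)$ is complemented
in its bidual whenever $M$ is proper and has finite Hausdorff dimension, and hence for every doubling metric space.
The best constant in dimension~$n$ is exactly the maximal projection constant of $n$-dimensional normed spaces.
For closed subsets of Carnot groups and compact subsets of Hilbert spaces, the constant is~$1$.
\end{abstract}

\maketitle

\section{Introduction}

The Yosida-Hewitt decomposition of finitely additive measures yields a norm one projection from $L^1(\R)^{**}$ onto~$L^1(\R)$.
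This can be read as a statement about Lipschitz functions on the line. Given a metric space $(M,d)$ with a base point~$0$, let
$\Lip_0(M)$ be the Banach space of Lipschitz functions $f:M\to\R$ with $f(0)=0$, normed by the Lipschitz constant $\Lip(f)$.
The {\em Lipschitz-free space} $\F(M)$ is the closed linear span in $\Lip_0(M)^*$ of the evaluations~$\delta_x$. One has
$$
	\F(M)^*=\Lip_0(M), \qquad \F(M)^{**}=\Lip_0(M)^*,
$$
and $\F(\R)$ is isometric to $L^1(\R)$. For which metric spaces~$M$ is $\F(M)$ complemented in its bidual?
This problem grew out of the work of Godefroy and Kalton~\cite{GK} and is motivated by the Lipschitz classification
of Banach spaces, see \cite[Problem~16]{GLZ} and the introductions of~\cite{BGL,CKK2}. The main cases in which the answer is known are the following.
\begin{itemize}
\item {\em Proper purely $1$-unrectifiable spaces.} Here $\F(M)$ is a dual space, by a theorem of Aliaga, Gartland, Petitjean and Proch\'azka~\cite{AGPP}.
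\item {\em Proper geodesic spaces of locally finite length.} Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht~\cite{BGL}
showed that $\F(M)$ is then $L$-embedded.
\item {\em Finite-dimensional normed spaces.} C\'uth, Kalenda and Kaplick\'y~\cite{CKK2} proved that $\F(X)$ is complemented in its bidual.
By~\cite{BGL}, the projection can be taken of norm at most~$C$ if every subspace of~$X$ is $C$-complemented.
\item {\em Separable Banach spaces.} C\'uth and Kalenda~\cite{CK} have recently proved that $\F(X)$ is complemented in its bidual if and only if
$X$ is isomorphic to a Hilbert space.
\end{itemize}
These results require either a linear structure or a scarcity of curves. As far as we know, the problem was open for
doubling metric spaces, and even for the Heisenberg group. We solve it for all {\em proper} metric spaces, that is, those whose closed balls are compact.

The answer is infinitesimal. Let $\nu$ be a Borel probability on~$M$. A linear map $T:\Lip_0(M)\to L^1(\nu)$ is {\em dominated}
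if the lattice supremum
$$
	|T|:=\sup\{|Tf|: \, f\in \Lip_0(M), \ \Lip(f)\leq 1\}
$$
exists in~$L^1(\nu)$. A dominated map is {\em normal} if the functional $f\mapsto \int g\,Tf\,d\nu$ belongs to~$\F(M)$ for every $g\in L^\infty(\nu)$.
It is a {\em derivation} if $Tf=0$ a.e. on every open set on which $f$ is constant; the Leibniz rule is then automatic (Lemma~\ref{lem:chain}).
The derivations form an $L^\infty(\nu)$-module $\Der(\nu)$. The normal ones form a submodule $\Der_*(\nu)$, which is the
integrable version of the module of measurable vector fields introduced by Weaver~\cite{Wea1}.

\begin{defi}\label{defi:split}
Let $C\geq 1$. We say that $\nu$ is {\em $C$-split} if there is an $L^\infty(\nu)$-linear projection $\Pi$ from $\Der(\nu)$ onto $\Der_*(\nu)$
such that $|\Pi D|\leq C|D|$ for all $D\in\Der(\nu)$.
\end{defi}

Our main result states that, for proper~$M$, the space $\F(M)$ is $C$-complemented in its bidual if and only if every Borel probability on~$M$
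is $C$-split (Theorem~\ref{theo:main}). One consequence is that this property passes from~$M$ to its subsets (Corollary~\ref{cor:subsets}).
We then verify the criterion for all proper spaces of finite Hausdorff dimension (Theorem~\ref{theo:dimension}), which settles the case of doubling spaces
(Corollary~\ref{cor:doubling}). The best constant in dimension~$n$ turns out to be the maximal projection constant of $n$-dimensional normed spaces
(Theorem~\ref{theo:sharp}); for instance, it equals $4/3$ in dimension two. For closed subsets of Carnot groups and proper subsets of Hilbert spaces
we obtain projections of norm one (Theorem~\ref{theo:Carnot}). Our characterization does not cover non-proper spaces, see Remark~\ref{rem:proper}.

A projection onto $\F(M)$ need not be local in any sense, so the difficulty is to localize it without losing weak$^*$-continuity.
In one step we apply a lemma from the study of Kwapie\'n's property~(K) by Avil\'es and Rodr\'iguez~\cite{AR}:
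passing to convex blocks makes a $w^*$-null sequence converge uniformly on each member of a small family of weakly compact sets.
Convergence in the full Mackey topology is not available here, since $\F([0,1]^2)$ already fails property~(K), as shown by Kania and K\k{a}kol~\cite{KK}.
However, countably many weakly compact sets suffice to test normality at individual points of~$M$ (Lemma~\ref{lem:symbol}).

Other ingredients have precedents as well. The plan of projecting vector measures onto tangent spaces is that of~\cite{CKK2}.
The part of a functional on $\Lip_0(M)$ which is concentrated at a point was studied by Aliaga and Perneck\'a~\cite{AP}, and our localization of operators
is modeled on the extraction of the atomic part of an operator on~$L^1$ by Kalton~\cite{Kal1}. The bound on the number of independent normal derivations
(Lemma~\ref{lem:rank}) is essentially known, cf.~\cite{DMR,Sch}, and rests on a theorem of De Philippis and Rindler~\cite{DR}.
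Boundaries of metric currents are treated as elements of $\F(M)$ by Bouafia and De Pauw~\cite{BD}.

\subsection*{Terminology}

Scalars are real. The closed unit ball of a Banach space~$Y$ is~$B_Y$, and a subspace is {\em $C$-complemented} if it is the range of a projection
of norm at most~$C$. A {\em convex block subsequence} of $(y_j)$ is a sequence whose $k$th term is a convex combination of $\{y_j:j\in I_k\}$,
for some successive finite sets $I_1<I_2<\dots$ of integers. The {\em maximal projection constant}~$\lambda_n$ is the least~$C$ such that
every subspace of dimension at most~$n$ of every finite-dimensional normed space is $C$-complemented. Thus $\lambda_1=1$. The Kadets-Snobar theorem
gives $\lambda_n\leq\sqrt{n}$, which is the right order of growth (see \cite[III.B]{Woj}), and $\lambda_2=4/3$ by~\cite{CL}.

Unless otherwise stated, $M$ is a complete separable metric space with at least two points, and $U(x,r)$ is its open ball of center~$x$ and radius~$r$.
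Neither completing~$M$ nor moving the base point changes $\F(M)$ isometrically.
A linear map defined on $\Lip_0(M)$ is applied to an arbitrary Lipschitz function~$f$ by applying it to $f-f(0)$.
Three standard facts (see~\cite{Wea2}) are used throughout. Real Lipschitz functions extend from subsets with the same constant (McShane).
A sequence in $\Lip_0(M)$ is $w^*$-null exactly when it is bounded and pointwise null. Finally, since $\F(M)$ is separable, the Krein-Smulyan theorem shows that
every $w^*$-sequentially continuous functional on $\Lip_0(M)$ lies in~$\F(M)$.

The space $\Der(\nu)$ is complete under the norm $\|D\|:=\int|D|\,d\nu$. The {\em boundary} of $D\in\Der(\nu)$ is the functional
$$
	b(D)\in\Lip_0(M)^*, \qquad \langle b(D),f\rangle:=\int Df\,d\nu.
$$
Since $\|b(D)\|\leq\|D\|$, the submodule $\Der_*(\nu)$ is closed. In particular, if $D\in\Der_*(\nu)$ and $|D|$ is bounded,
then $uD\in\Der_*(\nu)$ for every $u\in L^1(\nu)$.

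We also need de Leeuw's representation~\cite{dL}. Let $\Omega$ be the Stone-\v{C}ech compactification of the discrete set
$\widetilde M:=\{(y,y')\in M^2:y\neq y'\}$. For a Lipschitz function~$f$, let $\Delta f\in C(\Omega)$ be the extension of
$(y,y')\mapsto (f(y)-f(y'))/d(y,y')$. Then $\Delta:\Lip_0(M)\to C(\Omega)$ is an isometry. Hence each $\Phi\in\Lip_0(M)^*$ has a
{\em representing measure}, that is, a signed Radon measure $V$ on~$\Omega$ with $\|V\|=\|\Phi\|$ and $\langle\Phi,f\rangle=\int\Delta f\,dV$ for all~$f$.

\section{Results}

\begin{theo}\label{theo:main}
Let $M$ be a proper metric space and $C\geq 1$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\F(M)$ is $C$-complemented in its bidual.
\item[(ii)] Every Borel probability on~$M$ is $C$-split.
\item[(iii)] For every Borel probability $\nu$ on~$M$ there is a $C$-split probability $\nu'\ll\nu$.
\end{enumerate}
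\end{theo}

The implication (ii)$\Rightarrow$(iii) is trivial. The other two require some calculus with derivations.
If $D\in\Der(\nu)$, $f$ is Lipschitz and $U\sub M$ is open, then comparing $f$ with a McShane extension of~$f|_U$ gives
\begin{equation}\label{eqn:local}
	|Df|\leq \Lip(f|_U)\,|D| \quad\mbox{a.e. on }U.
\end{equation}
Let $\pi:M\to H$ be a Lipschitz map into a separable Hilbert space. We call a Lipschitz function~$f$
{\em $\pi$-smooth with gradient~$a$} if $a:M\to H$ is continuous and, for each $x\in M$, the Lipschitz constant of
$f-\langle a(x),\pi(\cdot)\rangle$ on $U(x,r)$ tends to~$0$ as $r\to0$.

\begin{lem}\label{lem:chain}
Let $D\in\Der(\nu)$ and let $\pi$ be as above. There is a unique $D\pi\in L^1(\nu,H)$ such that
$\langle h,D\pi\rangle=D\langle h,\pi\rangle$ for all $h\in H$. It satisfies $\|D\pi(\cdot)\|_H\leq\Lip(\pi)|D|$, and
$$
	Df=\langle a,D\pi\rangle \quad\mbox{whenever $f$ is $\pi$-smooth with gradient }a.
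$$
In particular, $D(fg)=f\,Dg+g\,Df$ if $f$ and $g$ are Lipschitz and $g$ has bounded support.
\end{lem}
\begin{proof}
Let $(e_l)$ be an orthonormal basis of~$H$. Outside a null set we have
$$
	\Big|\sum_l t_l\,D\langle e_l,\pi\rangle\Big|\leq \Big(\sum_l t_l^2\Big)^{1/2}\Lip(\pi)|D|
$$
for all finitely supported rational sequences~$(t_l)$. So $D\pi:=\sum_l (D\langle e_l,\pi\rangle)e_l$ has the first two properties, and uniqueness is clear.
Let $f$ be $\pi$-smooth with gradient~$a$ and fix $\epsilon>0$. Cover $M$ by countably many balls $U(x,r)$ on which
$f-\langle a(x),\pi\rangle$ is $\epsilon$-Lipschitz and $\|a-a(x)\|_H\leq\epsilon$. By~\eqref{eqn:local}, almost everywhere on each of them we have
$$
	|Df-\langle a,D\pi\rangle|\leq\epsilon\,(1+\Lip(\pi))\,|D|.
$$
This proves the chain rule. For the last assertion, take $\pi=(f,g):M\to\R^2$ and note that $fg$ is $\pi$-smooth with gradient $(g,f)$.
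\end{proof}

\begin{lem}\label{lem:normal}
Let $D\in\Der(\nu)$.
\begin{enumerate}
\item[(i)] If $b(D)\in\F(M)$, then $D$ is normal.
\item[(ii)] If $D$ is normal, $f$ is Lipschitz and $c\in\R$, then $Df=0$ a.e. on $\{f=c\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $g$ be Lipschitz with bounded support and let $(f_k)$ be $w^*$-null. Then $(f_kg)$ is $w^*$-null. Moreover, $Dg$ vanishes a.e.
off the support of~$g$, and the $f_k$ are uniformly bounded on that support. By Lemma~\ref{lem:chain} and dominated convergence,
$$
	\langle b(gD),f_k\rangle=\langle b(D),f_kg\rangle-\int f_k\,Dg\,d\nu\to 0.
$$
Hence $b(gD)\in\F(M)$. Such functions $g$ are dense in $L^1(|D|\nu)$ and we always have $\|b(gD)\|\leq\int|g||D|\,d\nu$,
so $b(gD)\in\F(M)$ for every $g\in L^\infty(\nu)$.

(ii) Let $f_k$ be the truncation of $f-c$ at the levels $\pm 1/k$. Since $f-f_k$ is constant on a neighborhood of $\{f=c\}$,
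we have $Df=Df_k$ a.e. on $\{f=c\}$. But $(f_k-f_k(0))$ is $w^*$-null, and so $Df_k\to0$ weakly in~$L^1(\nu)$.
\end{proof}

For $z\in M$ and $r>0$ we define a {\em localization operator} by
$$
	\Lambda_{z,r}f:=\chi_{z,r}\cdot(f-f(z)), \quad\mbox{where}\quad \chi_{z,r}(y):=\min\Big\{1,\Big(2-\frac{d(y,z)}{r}\Big)^+\Big\}.
$$
The function $\Lambda_{z,r}f$ differs from~$f$ by a constant on $U(z,r)$, vanishes outside $U(z,2r)$, and satisfies
\begin{equation}\label{eqn:Lambda}
	\|\Lambda_{z,r}f\|_\infty\leq 2r\Lip(f), \qquad \Lip(\Lambda_{z,r}f)\leq 3\Lip(f).
\end{equation}
After subtracting the value at the base point, $\Lambda_{z,r}$ is an operator on $\Lip_0(M)$ which preserves $w^*$-null sequences.

\begin{proof}[Proof of Theorem~\ref{theo:main}, (iii)$\Rightarrow$(i)]
Let $\{\nu_i\}_{i\in I}$ be a maximal family of mutually singular $C$-split probabilities, with projections~$\Pi_i$.
Every finite positive Borel measure $\sigma$ on~$M$ is a countable sum
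\begin{equation}\label{eqn:sigma}
	\sigma=\sum_{i}u_i\nu_i, \qquad 0\leq u_i\in L^1(\nu_i).
\end{equation}
Indeed, subtract from $\sigma$ its absolutely continuous parts with respect to the~$\nu_i$. What remains is singular to every~$\nu_i$, so it is zero
by~(iii) and maximality.

Let $Y:=\F(M)\oplus_1(\bigoplus_{i\in I}\Der(\nu_i))_{\ell^1}$. For $\xi=(\mu,(D_i))\in Y$ put
$$
	q(\xi):=\mu+\sum_i b(D_i)\in\Lip_0(M)^*, \qquad S(\xi):=\mu+\sum_i b(\Pi_iD_i)\in\F(M).
$$
Both maps are linear and $\|S\|\leq C$. Let $A\sub\Lip_0(M)$ consist of the functions with bounded support.

{\sc Step 1.} {\em For every $\Phi\in\Lip_0(M)^*$ there is $\xi\in Y$ such that $\|\xi\|\leq\|\Phi\|$ and $q(\xi)=\Phi$ on~$A$.}
Let $V$ be a representing measure of~$\Phi$. Since $M$ is proper, the coordinate maps of $\widetilde M$ extend to continuous maps
$p_1,p_2$ from $\Omega$ to the one-point compactification $M\cup\{\infty\}$. Split $\Omega$ into the Borel sets
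$$
	\Omega_\infty:=\{p_1=\infty\}\cup\{p_2=\infty\}, \quad
	\Omega_1:=\{p_1\neq p_2\}\setminus\Omega_\infty, \quad
	\Omega_0:=\{p_1=p_2\}\setminus\Omega_\infty.
$$
If $f\in A$ vanishes outside $U(0,R)$ and $\max\{d(y,0),d(y',0)\}\geq s>R$, then $|\Delta f(y,y')|\leq\|f\|_\infty/(s-R)$.
As closed balls are compact, it follows that $\Delta f=0$ on~$\Omega_\infty$.

On $\Omega_1$ we have $\Delta f=(f\circ p_1-f\circ p_2)/d(p_1,p_2)$. Therefore the Bochner integral
$$
	\mu:=\int_{\Omega_1}\frac{\delta_{p_1(\omega)}-\delta_{p_2(\omega)}}{d(p_1(\omega),p_2(\omega))}\,dV(\omega)\in\F(M),
$$
whose integrand is continuous and of norm one, satisfies $\|\mu\|\leq|V|(\Omega_1)$ and $\langle\mu,f\rangle=\int_{\Omega_1}\Delta f\,dV$.

Let $\sigma$ and $\sigma_f$ be the images under~$p_1$ of the restrictions to $\Omega_0$ of $|V|$ and $(\Delta f) V$, respectively.
Then $\sigma_f$ is linear in~$f$ and $|\sigma_f|\leq\Lip(f)\sigma$. If $f$ is constant on an open set~$U$, then $\Delta f$ vanishes on the open set
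$p_1^{-1}(U)\cap p_2^{-1}(U)$, so $|\sigma_f|(U)=0$. Decomposing $\sigma$ as in~\eqref{eqn:sigma}, we can thus write
$\sigma_f=\sum_i(D_if)\nu_i$ with $D_i\in\Der(\nu_i)$ and $|D_i|\leq u_i$. Now
$$
	\sum_i\|D_i\|\leq|V|(\Omega_0) \quad\mbox{and}\quad \sum_i\langle b(D_i),f\rangle=\int_{\Omega_0}\Delta f\,dV,
$$
so $\xi:=(\mu,(D_i))$ is as required.

{\sc Step 2.} {\em If $\xi=(\mu,(D_i))\in Y$ and $q(\xi)$ agrees on~$A$ with some $\mu'\in\F(M)$, then $S(\xi)=\mu'$.}
Take a non-empty countable set $I_0\sub I$ outside of which $D_i=0$. For $i\in I_0$ choose numbers $c_i>0$ with sum~$1$ and pairwise disjoint Borel sets
$B_i$ with $\nu_i(B_i)=1$. Let $\nu:=\sum_{i\in I_0}c_i\nu_i$ and define $D\in\Der(\nu)$ by $Df:=c_i^{-1}D_if$ on~$B_i$.
Then $b(D)=\sum_ib(D_i)$ agrees with $\mu'-\mu$ on~$A$.

Given $f\in\Lip_0(M)$, the functions $\Lambda_{0,k}f\in A$ are $w^*$-convergent to~$f$ as $k\to\infty$, and
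$$
	|\langle b(D),f-\Lambda_{0,k}f\rangle|\leq4\Lip(f)\int_{M\setminus U(0,k)}|D|\,d\nu\to0.
$$
Hence $b(D)=\mu'-\mu$ on the whole of $\Lip_0(M)$. By Lemma~\ref{lem:normal}(i), $D$ is normal, and then so is each~$D_i$.
Therefore $\Pi_iD_i=D_i$ for all~$i$, and $S(\xi)=\mu+b(D)=\mu'$.

{\sc Step 3.} For $\Phi\in\Lip_0(M)^*$ put $P\Phi:=S(\xi)$, where $\xi\in Y$ is any element with $q(\xi)=\Phi$ on~$A$.
By Step~2 with $\mu'=0$, this does not depend on the choice of~$\xi$, and so $P$ is linear. Step~1 gives $\|P\|\leq C$, and
Step~2 shows that $P$ is the identity on~$\F(M)$.
\end{proof}

Convex blocks enter in the remaining implication, through the following form of the argument in \cite[Lemmas~2.10 and~2.11]{AR}.

\begin{fact}[Avil\'es-Rodr\'iguez]\label{fact:AR}
Let $\{W_j\}_{j\in\N}$ be weakly compact subsets of a Banach space~$Y$. Every $w^*$-null sequence in~$Y^*$ has a convex block subsequence
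which tends to~$0$ uniformly on each~$W_j$.
\end{fact}

Indeed, \cite[Lemma~2.11]{AR} is the case of a single set, and it can be applied to the weakly compact set $\{0\}\cup\bigcup_jc_jW_j$,
where $c_j>0$ and $c_jW_j\sub\frac1jB_Y$.

We first localize a single functional, and then an operator.

\begin{lem}\label{lem:point}
Let $\Phi\in\Lip_0(M)^*$ and $x\in M$, and let $z_m\in U(x,1/m)$ for all $m\in\N$. Then the sequence $(\Phi\circ\Lambda_{z_m,1/m})$
converges in norm to a functional $\Psi$ with $\|\Psi\|\leq\|\Phi\|$.
\end{lem}
\begin{proof}
Let $V$ be a representing measure of~$\Phi$ and let $\rho:\Omega\to[0,\infty]$ be the continuous extension of
$(y,y')\mapsto\max\{d(y,x),d(y',x)\}$. Define
$$
	\langle\Psi,f\rangle:=\int_{\{\rho=0\}}\Delta f\,dV,
$$
so that $\|\Psi\|\leq\|\Phi\|$. Fix $f$ with $\Lip(f)\leq1$ and write $f_m:=\Lambda_{z_m,1/m}f$.
Since $f_m-f$ is constant near~$x$, we have $\Delta f_m=\Delta f$ on $\{\rho=0\}$.

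The function $f_m$ is bounded by $2/m$ and vanishes outside $U(x,3/m)$. So, if $\rho(y,y')\geq6/m$ and $\Delta f_m(y,y')\neq0$,
then exactly one of $y,y'$ lies in that ball and $d(y,y')\geq\rho(y,y')/2$, whence $|\Delta f_m(y,y')|\leq 4/(m\rho(y,y'))$.
Together with~\eqref{eqn:Lambda}, this gives $|\Delta f_m|\leq\min\{3,18/(m\rho)\}$ on~$\widetilde M$, and by continuity on $\{\rho>0\}$. Consequently,
$$
	\|\Phi\circ\Lambda_{z_m,1/m}-\Psi\|\leq\int_{\{\rho>0\}}\min\Big\{3,\frac{18}{m\rho}\Big\}\,d|V|,
$$
which tends to~$0$ by dominated convergence.
\end{proof}

\begin{lem}\label{lem:symbol}
Let $\nu$ be a Borel probability on~$M$. There is an $L^\infty(\nu)$-linear map which assigns to each dominated
$T:\Lip_0(M)\to L^1(\nu)$ a derivation $T^\flat\in\Der(\nu)$, in such a way that:
\begin{enumerate}
\item[(i)] $|T^\flat|\leq|T|$.
\item[(ii)] If $T$ is a derivation, then $T^\flat=T$.
\item[(iii)] If $T$ is normal, then $T^\flat$ is normal.
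\end{enumerate}
\end{lem}
\begin{proof}
Fix a countable dense set $Z\sub M$ and Borel maps $z_m:M\to Z$ with $d(x,z_m(x))<1/m$ for all~$x$. For dominated~$T$, put
$$
	T_mf:=\sum_{z\in Z}1_{\{z_m=z\}}\,T(\Lambda_{z,1/m}f).
$$
By the lifting theorem, there is a linear map $\theta$ choosing for each $u\in L^\infty(\nu)$ a $\nu$-measurable representative
which is everywhere bounded by~$\|u\|_\infty$. Fix a finite non-negative representative of~$|T|$ and define
$$
	\langle\Phi_x,f\rangle:=|T|(x)\cdot\theta\big(Tf/|T|\big)(x), \qquad x\in M,
$$
with the convention $0/0=0$. Then $\Phi_x\in\Lip_0(M)^*$ and $\|\Phi_x\|\leq|T|(x)$, and for each~$f$ we have $Tf(x)=\langle\Phi_x,f\rangle$ a.e.
By Lemma~\ref{lem:point}, for every $x\in M$ the limit
\begin{equation}\label{eqn:Psi}
	\Psi_x:=\lim_{m\to\infty}\Phi_x\circ\Lambda_{z_m(x),1/m}
\end{equation}
exists in norm, and $\|\Psi_x\|\leq|T|(x)$. As $Z$ is countable, it follows that for each~$f$ the sequence $(T_mf)$ converges a.e. to the function
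$T^\flat f(x):=\langle\Psi_x,f\rangle$.

Thus $T^\flat$ is a dominated map satisfying~(i). It depends $L^\infty(\nu)$-linearly on~$T$ because each $T_m$ does.
If $f$ is constant on an open set containing~$x$, then $\Lambda_{z_m(x),1/m}f=0$ for large~$m$; hence $T^\flat$ is a derivation.
If $T$ is itself a derivation, then $T_m=T$, because $\Lambda_{z,1/m}f-f$ is constant on $U(z,1/m)\supseteq\{z_m=z\}$. This gives~(ii).

To prove~(iii), suppose that $T$ is normal and $T^\flat$ is not. Then there exist $g\in L^\infty(\nu)$, $\epsilon>0$ and a $w^*$-null
sequence $(f_k)$ in $\Lip_0(M)$ such that
\begin{equation}\label{eqn:bad}
	\int g\,T^\flat f_k\,d\nu\geq\epsilon \quad\mbox{for all }k\in\N.
\end{equation}
Given $z\in Z$, $m\in\N$ and $u\in B_{L^\infty(\nu)}$, the functional $f\mapsto\int u\,T(\Lambda_{z,1/m}f)\,d\nu$ belongs to $\F(M)$, and it
depends $w^*$-to-weakly continuously on~$u$. As $u$ varies, these functionals therefore form a weakly compact set $W_{z,m}\sub\F(M)$.
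Fact~\ref{fact:AR} provides a convex block subsequence $(h_k)$ of~$(f_k)$ tending to~$0$ uniformly on every~$W_{z,m}$. This means that
$$
	\lim_{k\to\infty}\|T(\Lambda_{z,1/m}h_k)\|_{L^1(\nu)}=0 \quad\mbox{for all }z\in Z\mbox{ and }m\in\N.
$$
After taking a diagonal subsequence, there is a set of full measure whose points~$x$ satisfy
$$
	\lim_{k\to\infty}\langle\Phi_x\circ\Lambda_{z,1/m},h_k\rangle=0 \quad\mbox{for all }z\in Z\mbox{ and }m\in\N.
$$
Since $(h_k)$ is bounded and~\eqref{eqn:Psi} is a norm limit, $\langle\Psi_x,h_k\rangle\to0$ at all these points.
By dominated convergence, $\int g\,T^\flat h_k\,d\nu\to0$. This is impossible, because inequality~\eqref{eqn:bad} is inherited by convex combinations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}, (i)$\Rightarrow$(ii)]
Let $P:\Lip_0(M)^*\to\F(M)$ be a projection with $\|P\|\leq C$ and let $\nu$ be a Borel probability on~$M$. For $D\in\Der(\nu)$ and $f\in\Lip_0(M)$ we have
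$$
	|\langle P(b(gD)),f\rangle|\leq C\Lip(f)\int|g||D|\,d\nu \quad\mbox{for all }g\in L^\infty(\nu).
$$
So there is a unique $T_Df\in L^1(\nu)$ such that
$$
	\int g\,T_Df\,d\nu=\langle P(b(gD)),f\rangle \quad\mbox{for all }g\in L^\infty(\nu),
$$
and $|T_Df|\leq C\Lip(f)|D|$. Thus $T_D$ is dominated and $|T_D|\leq C|D|$. It is normal because $P$ takes values in~$\F(M)$.
By uniqueness, $D\mapsto T_D$ is $L^\infty(\nu)$-linear, and $T_D=D$ whenever $D$ is normal. By Lemma~\ref{lem:symbol}, the formula
$\Pi D:=(T_D)^\flat$ defines a projection as in Definition~\ref{defi:split}.
\end{proof}

Complementation in the bidual is not inherited by subspaces of Banach spaces in general. Nevertheless, we have:

\begin{cor}\label{cor:subsets}
Let $M$ be a proper metric space. If $\F(M)$ is $C$-complemented in its bidual, then so is $\F(N)$ for every non-empty set $N\sub M$.
\end{cor}
\begin{proof}
We may suppose that $N$ is closed and contains the base point. Let $\nu$ be a Borel probability on~$N$, regarded also as a measure on~$M$.
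The formula $\widehat Df:=D(f|_N)$ embeds the module of derivations on~$N$ into that of derivations on~$M$. It preserves normality, and
$|\widehat D|=|D|$ by McShane's theorem.

Conversely, let $D'$ be a normal derivation on~$M$ over~$\nu$. By Lemma~\ref{lem:normal}(ii), $D'$ annihilates the functions vanishing on~$N$,
so $D'f=D(f|_N)$ for some dominated map~$D$. The same lemma shows that $D$ is a derivation on~$N$. It is normal, because an element of~$\F(M)$
which annihilates all functions vanishing on~$N$ lies in~$\F(N)$. Hence the projection witnessing that $\nu$ is $C$-split on~$M$ restricts to one
witnessing it on~$N$, and Theorem~\ref{theo:main} applies.
\end{proof}

We now turn to spaces of finite dimension. The hypothesis of the next theorem holds whenever the $(n+1)$-dimensional Hausdorff measure of~$M$ is zero,
and in particular when $\dim_HM<n+1$.

\begin{theo}\label{theo:dimension}
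Let $M$ be a proper metric space and $n\geq1$. Suppose that every Lipschitz map from $M$ to $\R^{n+1}$ has Lebesgue null range.
Then $\F(M)$ is $\lambda_n$-complemented in its bidual.
\end{theo}

The proof uses the following result, which is \cite[Corollary~1.12]{DR}. We write $\mathcal{L}^k$ for Lebesgue measure on~$\R^k$.

\begin{fact}[De Philippis-Rindler]\label{fact:DR}
Let $V_1,\dots,V_k$ be finite $\R^k$-valued Borel measures on~$\R^k$ whose distributional divergences are finite measures. Let $\tau$ be a finite positive
Borel measure such that $\tau\ll|V_i|$ for all~$i$, and suppose that the vectors $\frac{dV_i}{d|V_i|}(x)$, $1\leq i\leq k$, span $\R^k$ for $\tau$-a.e.~$x$.
Then $\tau\ll\mathcal{L}^k$.
\end{fact}

A {\em frame of length~$k$} over a probability~$\nu$ consists of derivations $D_1,\dots,D_k\in\Der_*(\nu)$ with each $|D_i|$ bounded,
and functions $f_1,\dots,f_k\in B_{\Lip_0(M)}$, such that $(D_if_j)_{i,j}$ is a.e. the identity matrix. We allow $k=0$.

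\begin{lem}\label{lem:rank}
Given a frame of length $k\geq1$ over~$\nu$, the image $\sigma$ of $\nu$ under $\pi:=(f_1,\dots,f_k):M\to\R^k$ is absolutely continuous with respect to~$\mathcal{L}^k$.
\end{lem}
\begin{proof}
The functional $\varphi\mapsto\langle b(D_i),\varphi\circ\pi\rangle$ on $\Lip_0(\R^k)$ is $w^*$-sequentially continuous, so it belongs to $\F(\R^k)$.
Every element of $\F(\R^k)$ has the form $\varphi\mapsto\int\langle\nabla\varphi,w\rangle\,d\mathcal{L}^k$ for some $w\in L^1(\R^k,\R^k)$, see~\cite{CKK1}.
Let $w_i$ represent our functional in this way. If $\varphi\in C_c^\infty(\R^k)$, then $\varphi\circ\pi$ is $\pi$-smooth with gradient $(\nabla\varphi)\circ\pi$,
while $D_i\pi$ is the $i$th unit vector~$e_i$. By Lemma~\ref{lem:chain},
$$
	\int\langle\nabla\varphi,e_i\rangle\,d\sigma=\langle b(D_i),\varphi\circ\pi\rangle=\int\langle\nabla\varphi,w_i\rangle\,d\mathcal{L}^k.
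$$
So $V_i:=e_i\sigma-w_i\mathcal{L}^k$ has divergence zero. Let $\tau$ be the singular part of~$\sigma$. The singular part of $V_i$ is $e_i\tau$, hence $\tau\ll|V_i|$ and
$dV_i/d|V_i|=e_i$ holds $\tau$-a.e. Fact~\ref{fact:DR} forces $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dimension}]
We check condition~(iii) of Theorem~\ref{theo:main}. Fix a Borel probability~$\nu$. By Lemma~\ref{lem:rank} and the hypothesis, there is no frame of length $n+1$ over any
probability, and so there is no longer one either. Among all frames over probabilities $\nu'\ll\nu$, choose one of maximal length $k\leq n$,
say $D_1,\dots,D_k,f_1,\dots,f_k$ over~$\nu'$. We will prove that $\nu'$ is $\lambda_n$-split.

{\sc Step 1.} {\em We have}
\begin{equation}\label{eqn:basis}
	D=\sum_{j=1}^k(Df_j)\,D_j \quad\mbox{for every }D\in\Der_*(\nu').
\end{equation}
Indeed, the difference $D'$ of the two sides is a normal derivation which annihilates $f_1,\dots,f_k$. If $D'\neq0$, there exist $f_{k+1}\in B_{\Lip_0(M)}$ and
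a Borel set~$B$ of positive measure on which $|D'|$ and $1/|D'f_{k+1}|$ are bounded. Over the normalized restriction of $\nu'$ to~$B$, put
$D_{k+1}:=D'/(D'f_{k+1})$ and replace each $D_i$, $i\leq k$, by $D_i-(D_if_{k+1})D_{k+1}$. This is a frame of length $k+1$, contrary to maximality.

If $k=0$, then $\Der_*(\nu')=\{0\}$ and we take $\Pi=0$. From now on, $k\geq1$.

{\sc Step 2.} Let $\alpha=(J,\epsilon)$, where $0<\epsilon\leq1$ and $J\sub B_{\Lip_0(M)}$ is a finite set containing $f_1,\dots,f_k$.
There is a Borel map $E\mapsto Q_E$ which assigns to each $k$-dimensional subspace $E$ of $\ell^\infty(J)$ a projection onto~$E$ of norm at most $\lambda_n+\epsilon$.
To see this, take a projection of norm at most~$\lambda_n$ onto a given subspace~$E_0$. For $E$ near~$E_0$, the projection onto~$E$ with the same kernel
depends continuously on~$E$ and has norm less than $\lambda_n+\epsilon$. Finitely many such neighborhoods cover the Grassmannian, and we make them disjoint.

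For $D\in\Der(\nu')$ write $D^J:=(Dh)_{h\in J}\in L^1(\nu',\ell^\infty(J))$, so that $\|D^J(\cdot)\|_\infty\leq|D|$. For a.e.~$x$, the vectors $D_1^J(x),\dots,D_k^J(x)$
are linearly independent. Let $E(x)$ be their span, and let $c_j^\alpha(D)(x)$ be the coordinate of $Q_{E(x)}D^J(x)$ indexed by~$f_j$.
Since $(D_if_j)$ is the identity matrix,
$$
	Q_{E(x)}D^J(x)=\sum_{j=1}^kc_j^\alpha(D)(x)\,D_j^J(x).
$$
It follows that $|c_j^\alpha(D)|\leq(\lambda_n+1)|D|$ and
\begin{equation}\label{eqn:coefficients}
	\Big|\sum_{j=1}^kc_j^\alpha(D)\,D_jh\Big|\leq(\lambda_n+\epsilon)|D| \quad\mbox{for all }h\in J.
\end{equation}
The maps $c_j^\alpha:\Der(\nu')\to L^1(\nu')$ are $L^\infty(\nu')$-linear. If $D$ is normal, then $D^J(x)\in E(x)$ a.e. by~\eqref{eqn:basis}, and so $c_j^\alpha(D)=Df_j$.

{\sc Step 3.} Direct the pairs $\alpha$ by letting $J$ increase and $\epsilon$ decrease, and fix an ultrafilter containing all tails.
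Order intervals of $L^1(\nu')$ are weakly compact, so $c_j^\alpha(D)$ has a weak limit $c_j(D)$ along this ultrafilter. Define
$$
	\Pi D:=\sum_{j=1}^kc_j(D)\,D_j\in\Der_*(\nu').
$$
Multiplication by a bounded function is weakly continuous on~$L^1(\nu')$. Hence $\Pi$ is $L^\infty(\nu')$-linear, and passing to the limit in~\eqref{eqn:coefficients} gives
$|(\Pi D)h|\leq\lambda_n|D|$ for every $h\in B_{\Lip_0(M)}$. Finally, $\Pi D=D$ for normal~$D$, by~\eqref{eqn:basis}.
\end{proof}

A metric space is {\em doubling with constant $K\geq2$} if every ball can be covered by $K$ balls of half its radius.
The completion of such a space is proper and has Hausdorff dimension at most $\log_2K$. Since $\lambda_n\leq\sqrt n$, we get:

\begin{cor}\label{cor:doubling}
If $M$ is a doubling metric space with constant~$K$, then $\F(M)$ is $\sqrt{\log_2K}$-complemented in its bidual.
\end{cor}

The constant in Theorem~\ref{theo:dimension} cannot be improved for any~$n$.

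\begin{theo}\label{theo:sharp}
For each $n\geq1$, the least constant $C$ such that $\F(M)$ is $C$-complemented in its bidual for every compact metric space $M$ with $\dim_HM\leq n$ is~$\lambda_n$.
\end{theo}

The lower bound comes from the next proposition. Its case $M=X$ is the converse of the estimate from~\cite{BGL} quoted in the introduction,
and is a quantitative counterpart of the negative half of~\cite{CK}.

\begin{pro}\label{pro:lower}
Let $E\neq\{0\}$ be a subspace of a finite-dimensional normed space~$X$. Let $M\sub X$ be a closed set containing~$B_E$ such that
\begin{equation}\label{eqn:net}
	{\rm dist}(y,M)\leq m^{-2} \quad\mbox{for all }m\in\N\mbox{ and }y\in B_E+m^{-1}B_X.
\end{equation}
If $\F(M)$ is $C$-complemented in its bidual, then $E$ is $C$-complemented in~$X$.
\end{pro}
\begin{proof}
Let $\nu$ be normalized Lebesgue measure on~$B_E$. Fix a smooth probability density $\varphi$ on~$X$ supported in~$B_X$, and put $\varphi_m(y):=m^{\dim X}\varphi(my)$.
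Let $\mathcal U$ be a free ultrafilter on~$\N$. For $v\in X$ and $f\in\Lip_0(M)$ define
$$
	D_vf:=w^*\mbox{-}\lim_{m\to\mathcal U}\ \partial_v(\varphi_m*\tilde f)|_{B_E}\in L^\infty(\nu),
$$
where $\tilde f$ is any Lipschitz extension of $f$ to~$X$ and $\partial_v$ is the derivative in the direction~$v$. The functions on the right are bounded by $\|v\|\Lip(\tilde f)$.

Suppose that $h:X\to\R$ is Lipschitz and vanishes on $M\cap G$, where $G\sub X$ is open. If $x\in B_E\cap G$ and $m$ is large, then~\eqref{eqn:net} gives
$|h|\leq\Lip(h)m^{-2}$ on $x+m^{-1}B_X$. Since $\|\partial_v\varphi_m\|_{L^1}=m\|\partial_v\varphi\|_{L^1}$, we get $\partial_v(\varphi_m*h)(x)\to0$.
With $G=X$, this shows that $D_vf$ does not depend on the extension. Hence $D_vf$ is linear in $v$ and in~$f$, and $|D_v|\leq\|v\|$. With general~$G$, it shows that
$D_v\in\Der(\nu)$. Note also that $D_v(x^*|_M)=x^*(v)$ for all $x^*\in X^*$.

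If uniformly Lipschitz functions converge pointwise on~$B_E$, then their derivatives in a direction $v\in E$ are $w^*$-convergent in $L^\infty(\nu)$ to the derivative of the limit,
as integration by parts shows. For $v\in E$ this implies, first, that $D_vf=\partial_v(f|_{B_E})$ a.e., and then that $D_v$ is normal.

By Theorem~\ref{theo:main}, $\nu$ is $C$-split. Let $\Pi$ be the corresponding projection and define a linear map $Q:X\to X$ by
$$
	x^*(Qv):=\int(\Pi D_v)(x^*|_M)\,d\nu, \qquad x^*\in X^*.
$$
Then $\|Q\|\leq C$, and $Qv=v$ for $v\in E$. If $x^*$ vanishes on~$E$, the integrand is zero a.e. by Lemma~\ref{lem:normal}(ii).
So $Q$ is a projection onto~$E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
The constant $\lambda_n$ works by Theorem~\ref{theo:dimension}. Suppose that $C$ works, and let $E$ be a subspace of a finite-dimensional normed space~$X$
with $1\leq\dim E\leq n$. For each $m\in\N$ choose a finite $m^{-2}$-net $N_m$ in $B_E+m^{-1}B_X$. The set $M:=B_E\cup\bigcup_mN_m$ is compact and satisfies~\eqref{eqn:net}.
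It differs from $B_E$ by a countable set, so $\dim_HM\leq n$. By Proposition~\ref{pro:lower}, $E$ is $C$-complemented in~$X$. Thus $C\geq\lambda_n$.
\end{proof}

\begin{rem}\label{rem:proper}
Properness cannot be omitted from Theorem~\ref{theo:dimension}, in view of the countable uniformly discrete space $M$ constructed in the preprint~\cite{OAI},
for which $\F(M)$ has the approximation property but not the bounded one. Indeed, $\F(M)$ has the Radon-Nikod\'ym property by \cite[Proposition~4.4]{Kal2}.
If it were complemented in its bidual, Grothendieck's argument (see \cite[VIII.4]{DU}, which applies to a projection of any norm) would give it the bounded approximation property.
\end{rem}

When the infinitesimal geometry is Euclidean, the dimension plays no role. Below, a Carnot group carries the left-invariant Carnot-Carath\'eodory distance
induced by an inner product on its first layer, see~\cite{LD}.

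\begin{theo}\label{theo:Carnot}
Let $M$ be a closed subset of a Carnot group, or a subset of a Hilbert space which is proper as a metric space. Then $\F(M)$ is $1$-complemented in its bidual.
\end{theo}
\begin{proof}
In both cases $M$ is proper. {\em We claim that there is a $1$-Lipschitz map $\pi$ from $M$ into a separable Hilbert space~$H$ such that every $f\in B_{\Lip_0(M)}$ is
the pointwise limit of $1$-Lipschitz $\pi$-smooth functions~$f_l$ whose gradients take values in~$B_H$.} To prove it, we first extend $f$ to a $1$-Lipschitz function on the ambient space.

If $M$ lies in a Hilbert space~$H$, we may assume that $H=\ell^2$, and we let $\pi$ be the inclusion. Restrict $f$ to the span of the first $l$ unit vectors,
mollify it there at scale~$1/l$, and compose the result with the orthogonal projection onto that span. This gives $1$-Lipschitz $C^1$ functions $f_l$ converging pointwise to~$f$.
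They are $\pi$-smooth by the mean value theorem.

If $M$ lies in a Carnot group~$G$, let $H$ be the first layer and $\pi:G\to H$ the canonical homomorphism. It preserves the length of horizontal curves, so it is $1$-Lipschitz.
Put $f_l(x):=\int\varphi_l(y)f(y^{-1}x)\,dy$, where the $\varphi_l$ are smooth probability densities for Haar measure whose supports shrink to the identity.
The $f_l$ are smooth and converge pointwise to~$f$, and they are $1$-Lipschitz by left-invariance. So the horizontal gradient $a$ of~$f_l$ is continuous with values in~$B_H$.
Given $y,y'\in U(x,r)$, a geodesic $\gamma$ of~$G$ from $y$ to~$y'$ stays within distance $3r$ of~$x$, and
$$
	f_l(y')-f_l(y)-\langle a(x),\pi(y')-\pi(y)\rangle=\int\langle a(\gamma(t))-a(x),(\pi\circ\gamma)'(t)\rangle\,dt.
$$
The absolute value of this integral is at most $d(y,y')\sup\{\|a(z)-a(x)\|_H:d(z,x)\leq3r\}$. Hence $f_l$ is $\pi$-smooth with gradient~$a$, and the claim is proved.

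Now fix a Borel probability $\nu$ on~$M$ and let $D\in\Der_*(\nu)$. For $f$ and $f_l$ as in the claim, Lemma~\ref{lem:chain} gives $|Df_l|\leq\|D\pi(\cdot)\|_H$,
and $Df_l\to Df$ weakly. Therefore
\begin{equation}\label{eqn:isometry}
	|D|=\|D\pi(\cdot)\|_H \quad\mbox{for every }D\in\Der_*(\nu).
\end{equation}
So $D\mapsto D\pi$ maps $\Der_*(\nu)$ isometrically onto a closed submodule $Y$ of $L^1(\nu,H)$. Let $Q$ be the orthogonal projection of $L^2(\nu,H)$ onto $Y\cap L^2(\nu,H)$.
This subspace is invariant under the multiplications by functions in~$L^\infty(\nu)$, which are self-adjoint, so $Q$ commutes with them. For $v\in L^2(\nu,H)$ and any Borel set~$B$ we get
$$
	\int_B\|Qv\|_H^2\,d\nu=\|Q(1_Bv)\|^2_{L^2(\nu,H)}\leq\int_B\|v\|_H^2\,d\nu,
$$
that is, $\|Qv(\cdot)\|_H\leq\|v(\cdot)\|_H$ a.e. By truncation, $Y\cap L^2(\nu,H)$ is dense in~$Y$. Hence $Q$ extends to an $L^\infty(\nu)$-linear projection
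from $L^1(\nu,H)$ onto~$Y$ with the same pointwise bound.

For $D\in\Der(\nu)$, let $\Pi D$ be the normal derivation determined by $(\Pi D)\pi=Q(D\pi)$. Then $\Pi$ is an $L^\infty(\nu)$-linear projection onto $\Der_*(\nu)$,
and $|\Pi D|\leq\|D\pi(\cdot)\|_H\leq|D|$ by~\eqref{eqn:isometry} and Lemma~\ref{lem:chain}. So $\nu$ is $1$-split, and Theorem~\ref{theo:main} completes the proof.
\end{proof}

Two questions suggested by these results remain unanswered here.

\begin{problem}
Is $\F(M)$ complemented in its bidual for every closed set $M\sub\ell^2$?
\end{problem}

The proof of Theorem~\ref{theo:Carnot} shows that all Borel probabilities on such a set are $1$-split. What is missing is a substitute for Step~1 in the proof of
(iii)$\Rightarrow$(i), the only point of Theorem~\ref{theo:main} at which properness is used.

\begin{problem}
Let $M$ and $N$ be compact metric spaces such that $\F(M)$ and $\F(N)$ are complemented in their biduals. Is the same true of $\F(M\times N)$?
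\end{problem}

\end{document}
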